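\documentclass[12pt]{article}
\title{A short proof of the $\Sine_6$ pair correlation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{palatino}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sineb}{\operatorname{Sine}_{\beta}}
\newcommand{\Sine}{\operatorname{Sine}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bM}{\mathbf{M}}

\begin{document}
\maketitle

\begin{abstract}
Qiu, Qu, Yuan, Valk\'o and Venancio expressed the pair correlation function of $\Sine_6$ through Bessel functions. We give a short proof of their formula. One polynomial substitution turns the Qu--Valk\'o system into an elementary scalar equation and an inhomogeneous version of the Bessel recurrences, so that only first derivatives are needed. The substitution extends to all even $\beta$.
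\end{abstract}

\section{Introduction}

For $\beta>0$, consider $N$ random points on $\R$ with joint density proportional to
\begin{align*}
\prod_{1\le j<k\le N}|\lambda_j-\lambda_k|^\beta\prod_{k=1}^N e^{-\beta\lambda_k^2/4}.
\end{align*}
This is the Gaussian beta-ensemble. Rescaled in the bulk, it converges as $N\to\infty$ to a stationary point process of intensity $\frac1{2\pi}$, called $\Sineb$ \cite{BVBV}. We write $\rho^{(2)}_\beta$ for the pair correlation function of the limit.

When $\beta$ is $1$, $2$ or $4$, determinantal and Pfaffian identities give $\rho_\beta^{(2)}$ in terms of trigonometric functions and the sine integral (see \cite{ForBook}). Qiu, Qu, Yuan, Valk\'o and Venancio \cite{QQYVV} found the following counterpart for $\beta=6$. As usual, $J_\nu$ denotes the Bessel function of the first kind.

\begin{theorem}[\cite{QQYVV}]\label{thm:main}
For $\lambda>0$ let
\begin{align}
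h(\lambda)&=e^{3i\lambda}-\left(1+3i\lambda-\tfrac92\lambda^2-\tfrac92 i\lambda^3\right),\qquad
b(\lambda)=\frac{20i\pi}{27}\,e^{-3i\lambda/2}\lambda^{-5/3}h(\lambda),\label{eq:hb}\\
r_\pm(\lambda)&=\lambda^{-1/6}\left(J_{\pm1/6}(\lambda/2)\mp iJ_{\pm7/6}(\lambda/2)\right),\label{eq:r}\\
\ell_\pm(\lambda)&=\frac1{40}e^{3i\lambda/2}\lambda^{-2}\Big((6i\lambda^2-6\lambda)r_\pm'(\lambda)+(3\lambda^2+9i\lambda-8)r_\pm(\lambda)\Big).\label{eq:ell}
\end{align}
For every $\lambda>0$, the $\Sine_6$ process satisfies
\begin{multline}\label{eq:main}
\rho_6^{(2)}(0,\lambda)=\frac1{4\pi^2}\Re\bigg\{1-\frac4{27}\lambda^{-4}h(\lambda)\\
+\ell_+(\lambda)\int_0^\lambda b(s)r_-(s)\,ds-\ell_-(\lambda)\int_0^\lambda b(s)r_+(s)\,ds\bigg\}.
\end{multline}
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem \ref{thm:main}.

For $\beta=2n$, the function $\rho_{\beta}^{(2)}$ can be written as a $2n$-fold integral of Selberg type, by work of Forrester (see Chapter 13 of \cite{ForBook}) and of Assiotis and Najnudel \cite{AN2026}. Qu and Valk\'o \cite{QV2025} described it through a system of $n$ linear differential equations. The proof in \cite{QQYVV}, which is the only earlier one that we know, starts from this system with $n=3$. It eliminates two unknowns to reach a third-order equation, factors that equation, and checks that $r_\pm$ solve a transformed version of the second-order factor. It then writes down the general solution by variation of parameters, fixes the constants from expansions at $0$, and substitutes back for the eliminated unknowns.

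We start from the same system and make the single substitution \eqref{eq:p}. One of the new equations decouples, and the other two are, up to a scalar factor and a source term, the first-order recurrences linking $J_{\pm1/6}$ and $J_{\pm 7/6}$. This makes the two integrands in \eqref{eq:main} exact derivatives, and \eqref{eq:main} becomes Cramer's rule for a $2\times2$ matrix. There is no higher-order equation to derive, factor or solve. We do not use the analyticity, the Taylor coefficients or even the initial value of the solution, only that it is bounded. No result of \cite{QQYVV} is assumed.

The decoupled coordinate is not new: our $p_3$ is a constant multiple of the function $w$ that \cite{QQYVV} obtains from the factorization. What we add is the complementary pair of coordinates in which the Bessel recurrences can be read off. Polynomial changes of basis are a classical tool for linear systems (see the Schlesinger transformations of \cite{JM}). Fang \cite{Fang} used a different triangular transformation to match the Qu--Valk\'o system with Forrester's integral.

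The proof is contained in Section \ref{sec:proof}. Section \ref{sec:general}, which is not needed for it, explains the form of the substitution by extending it to all even $\beta$.

\section{Preliminaries}\label{sec:prelim}

Let $\beta=2n$ with $n$ a positive integer. We work with functions of $\lambda>0$, usually omitting the argument, and we set
\begin{align*}
x=in\lambda,\qquad D=n\lambda\frac{d}{d\lambda},\qquad\text{so that}\qquad Dx=nx,\qquad \bar x=-x.
\end{align*}
The one fact about $\Sineb$ that we use is the following. It is contained in the case $\beta=2n$ of Theorem 2 in the revised version of \cite{QV2025}.

\begin{theorem}[\cite{QV2025}]\label{thm:QV}
There are bounded, continuously differentiable complex functions $q_1,\dots,q_n$ on $(0,\infty)$ such that, with $q_0=1$,
\begin{align}\label{eq:QV}
Dq_k=k(k+n)q_{k-1}+k(x-2k)q_k+k(k-n)q_{k+1},\qquad 1\le k\le n,
\end{align}
(the last term being absent for $k=n$), and
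\begin{align}\label{eq:QV_rho}
4\pi^2\rho_{2n}^{(2)}(0,\lambda)=1+2\Re\sum_{k=1}^n v_kq_k,\qquad v_k=(-1)^k\binom{2n}{n+k}\Big/\binom{2n}{n}.
\end{align}
\end{theorem}

We also need three textbook facts about Bessel functions (9.1.7, 9.1.27 and 9.1.15 in \cite{AbSt}): the bound $J_\nu(z)=\mathcal O(z^\nu)$ as $z\downarrow0$, and the identities
\begin{gather}
zJ_\nu'(z)=\nu J_\nu(z)-zJ_{\nu+1}(z)=-\nu J_\nu(z)+zJ_{\nu-1}(z),\label{eq:rec}\\
J_{\nu+1}(z)J_{-\nu}(z)+J_\nu(z)J_{-\nu-1}(z)=-\frac{2\sin(\pi\nu)}{\pi z}.\label{eq:cross}
\end{gather}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $n=3$, so $x=3i\lambda$ and $Dx=3x$. The system \eqref{eq:QV} reads
\begin{align*}
Dq_1&=4+(x-2)q_1-2q_2,\\
Dq_2&=10q_1+(2x-8)q_2-2q_3,\\
Dq_3&=18q_2+(3x-18)q_3.
\end{align*}

\noindent\emph{Step 1: the substitution.} With $Q=x^2-12x+30$, put
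\begin{align}\label{eq:p}
p_1=q_3,\qquad p_2=9q_2+(x-5)q_3,\qquad p_3=45q_1+9(x-5)q_2+\tfrac12Qq_3.
\end{align}
These functions are bounded near $0$. The product rule gives
\begin{align*}
Dp_1&=18q_2+(3x-18)q_3=(x-8)p_1+2p_2,\\
Dp_2&=90q_1+(36x-162)q_2+(3x^2-30x+72)q_3=2p_1+(2x-8)p_2+2p_3,\\
Dp_3&=180+45\big[(x-2)+2(x-5)\big]q_1+9\big[-10+3x+(x-5)(2x-8)+Q\big]q_2\\
&\qquad+\big[-18(x-5)+3x(x-6)+\tfrac12(3x-18)Q\big]q_3=180+(3x-12)p_3.
\end{align*}
The last equation says that $D(x^4e^{-x}p_3)=180x^4e^{-x}$. Since $h=e^x-\sum_{k=0}^3x^k/k!$, we also have $D(e^{-x}h)=\frac12x^4e^{-x}$. Both $x^4p_3$ and $h$ tend to $0$ as $\lambda\downarrow0$, hence
\begin{align}\label{eq:p3}
p_3=360x^{-4}h=\tfrac{40}9\lambda^{-4}h.
\end{align}
For $\bp=[p_1,p_2]^\top$, the first two equations are
\begin{align}\label{eq:Dp}
D\bp=\bM\bp+\left(\tfrac32x-8\right)\bp+\begin{bmatrix}0\\2p_3\end{bmatrix},\qquad
\bM=\begin{bmatrix}-x/2&2\\2&x/2\end{bmatrix}.
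\end{align}
Set $\ba=\frac1{60}\left[-(x^2-4x+6),\ 2(x-3)\right]^\top$. By \eqref{eq:p} and \eqref{eq:p3},
\begin{align}\label{eq:sum}
2\sum_{k=1}^3v_kq_k=\frac{-45q_1+18q_2-3q_3}{30}=-\frac{p_3}{30}+\ba^\top\bp=-\frac4{27}\lambda^{-4}h+\ba^\top\bp.
\end{align}
It remains to show that $\ba^\top\bp$ equals the second line of \eqref{eq:main}.
\medskip

\noindent\emph{Step 2: the Bessel recurrences have the same matrix.} Write $r_\pm=f-ig$ with the real functions $f=\lambda^{-1/6}J_{\pm1/6}(\lambda/2)$ and $g=\pm\lambda^{-1/6}J_{\pm7/6}(\lambda/2)$. For either sign, \eqref{eq:rec} gives $f'=-\frac12g$ and $g'=\frac12f-\frac4{3\lambda}g$, that is,
\begin{align}\label{eq:Dr_scalar}
Dr_\pm=-\tfrac x2r_\pm+4ig=-\left(\tfrac x2+2\right)r_\pm+2\bar r_\pm.
\end{align}
For $\br_\pm=[r_\pm,\bar r_\pm]^\top$, this equation and its complex conjugate are
\begin{align}\label{eq:Dr}
D\br_\pm=\bM\br_\pm-2\br_\pm.
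\end{align}
Inserting \eqref{eq:Dr_scalar} into the definition \eqref{eq:ell}, we get
\begin{align}\label{eq:ell_a}
\ell_\pm=\tfrac1{120}\lambda^{-2}e^{x/2}\left(2(x-3)Dr_\pm-(x^2-9x+24)r_\pm\right)=\lambda^{-2}e^{x/2}\,\ba^\top\br_\pm.
\end{align}
Also, by \eqref{eq:cross} with $\nu=1/6$,
\begin{align}\label{eq:det}
\det[\br_-,\br_+]=2i\lambda^{-1/3}\left(J_{7/6}J_{-1/6}+J_{1/6}J_{-7/6}\right)(\lambda/2)=\tfrac4{i\pi}\lambda^{-4/3}.
\end{align}

\noindent\emph{Step 3: the two integrals.} Because $\bM$ has trace zero, $\det[\bM\br_\pm,\bp]+\det[\br_\pm,\bM\bp]=0$. So \eqref{eq:Dp} and \eqref{eq:Dr} imply
\begin{align*}
D\det[\br_\pm,\bp]=\left(\tfrac32x-10\right)\det[\br_\pm,\bp]+2p_3r_\pm.
\end{align*}
In view of \eqref{eq:p3} and \eqref{eq:hb}, this is the same as
\begin{align*}
\frac{d}{d\lambda}\left(\lambda^{10/3}e^{-x/2}\det[\br_\pm,\bp]\right)=\tfrac23\lambda^{7/3}e^{-x/2}p_3r_\pm=\tfrac4{i\pi}\,b\,r_\pm.
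\end{align*}
As $\lambda\downarrow0$ we have $r_\pm=\mathcal O(\lambda^{-4/3})$, so the function being differentiated is $\mathcal O(\lambda^2)$ and its derivative is $\mathcal O(\lambda)$. Therefore
\begin{align*}
I_\pm:=\int_0^\lambda b(s)r_\pm(s)\,ds=\tfrac{i\pi}4\lambda^{10/3}e^{-x/2}\det[\br_\pm,\bp].
\end{align*}
Now \eqref{eq:ell_a}, Cramer's rule and \eqref{eq:det} give
\begin{align*}
\ell_+I_--\ell_-I_+&=\tfrac{i\pi}4\lambda^{4/3}\,\ba^\top\big(\det[\br_-,\bp]\,\br_+-\det[\br_+,\bp]\,\br_-\big)\\
&=\tfrac{i\pi}4\lambda^{4/3}\det[\br_-,\br_+]\,\ba^\top\bp=\ba^\top\bp.
\end{align*}
With \eqref{eq:sum} and \eqref{eq:QV_rho}, this proves \eqref{eq:main}.
\end{proof}

\section{The substitution \eqref{eq:p} for $\beta=2n$}\label{sec:general}

The polynomials $1$, $5-x$ and $\frac12Q$ in \eqref{eq:p} are the first three Laguerre polynomials with parameter $4$. For real $\alpha$, the Laguerre polynomials are defined by
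\begin{align}\label{eq:gen}
\sum_{m\ge0}L_m^{(\alpha)}(x)z^m=(1-z)^{-\alpha-1}e^{-xz/(1-z)},
\end{align}
and we set $L_m^{(\alpha)}=0$ for $m<0$. Return to general $n$, write $L_m=L_m^{(n+1)}(x)$, and let
\begin{align}\label{eq:u}
u_j=\sum_{k=1}^n\frac{v_k}k\,L_{j+k-n-1}\,q_k,\qquad j\ge0.
\end{align}
Then $u_0=0$, and for $n=3$ we have $p_j=60(-1)^ju_j$. Up to an elementary factor, $u_n$ is the combination used in Section 4 of \cite{QQYVV} to show that \eqref{eq:QV} leads to a scalar equation of order $n-1$. The other $u_j$ are obtained from it by shifting the Laguerre index. In these coordinates the reduced system has a closed form.

\begin{proposition}\label{prop:general}
For $1\le j\le n$,
\begin{align}\label{eq:Du}
Du_j=\big(jx-n(n+1)\big)u_j-j(n-j)(u_{j-1}-2u_j+u_{j+1})-n\delta_{j,n}.
\end{align}
The pair correlation function is recovered from
\begin{align}\label{eq:rho_u}
4\pi^2\rho_{2n}^{(2)}(0,\lambda)=1+2\Re\sum_{j=1}^nL_{n-j}^{(-n-1)}(-x)\,u_j.
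\end{align}
\end{proposition}

The coefficient $j(n-j)$ accounts for both features of Section \ref{sec:proof}. First, it vanishes at $j=n$. The last equation thus decouples, and integrating it as in \eqref{eq:p3} gives
\begin{align*}
u_n=-n!\,x^{-n-1}\Big(e^x-\sum_{k=0}^n\frac{x^k}{k!}\Big).
\end{align*}
Second, it is symmetric under $j\mapsto n-j$. The remaining $n-1$ equations, with $u_0$ and $u_n$ set to $0$, are thus invariant under $u_j\mapsto e^x\bar u_{n-j}$. For $n=3$ this symmetry is the reason why the second coordinate of $\br_\pm$ can be taken to be the conjugate of the first.

\begin{proof}[Proof of Proposition \ref{prop:general}]
Put $c_k=v_kq_k/k$ for $1\le k\le n$, and $c_0=c_{n+1}=0$. Since $(k+1+n)v_{k+1}=(k-n)v_k$ and $v_0=1$, multiplying \eqref{eq:QV} by $v_k/k$ gives
\begin{align*}
Dc_k=(k-1)(k-1-n)c_{k-1}+k(x-2k)c_k+(k+1)(k+1+n)c_{k+1}-n\delta_{k,1}.
\end{align*}
Fix $1\le j\le n$ and write $m=j+k-n-1$. Differentiating \eqref{eq:u}, we find
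\begin{align}\label{eq:Du_sum}
Du_j=-nL_{j-n}+\sum_{k=1}^nc_k\Big[nxL_m'+k(x-2k)L_m+k(k-n)L_{m+1}+k(k+n)L_{m-1}\Big],
\end{align}
where the prime denotes $d/dx$. There are no boundary corrections, because $k(k-n)=0$ at $k=n$ and $L_{m-1}=0$ at $k=1$. The Laguerre identities 22.8.6 and 22.7.12 of \cite{AbSt} hold for all $m\in\Z$ with our convention, and they read
\begin{align*}
xL_m'&=(j+k-n-1)L_m-(j+k)L_{m-1},\\
xL_m&=-(j+k-n)L_{m+1}+(2j+2k-n)L_m-(j+k)L_{m-1}.
\end{align*}
Use them to replace $nxL_m'+(k-j)xL_m$ in \eqref{eq:Du_sum}. The bracket becomes $jxL_m$ plus a combination of $L_{m+1}$, $L_m$, $L_{m-1}$ with respective coefficients
\begin{align*}
k(k-n)-(k-j)(j+k-n)&=-j(n-j),\\
n(j+k-n-1)+(k-j)(2j+2k-n)-2k^2&=2j(n-j)-n(n+1),\\
k(k+n)-(n+k-j)(j+k)&=-j(n-j).
\end{align*}
These do not depend on $k$, and $L_{j-n}=\delta_{j,n}$, so \eqref{eq:Du} follows.

For \eqref{eq:rho_u}, let $C(z)=\sum_{k=1}^nc_kz^{n-k}$. By \eqref{eq:gen} and \eqref{eq:u} we have the identity of formal power series
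\begin{align*}
(1-z)^{-2}C(z)=(1-z)^ne^{xz/(1-z)}\sum_{j\ge1}u_jz^{j-1}.
\end{align*}
The coefficient of $z^{n-1}$ is $\sum_kkc_k=\sum_kv_kq_k$ on the left and $\sum_{j=1}^nL_{n-j}^{(-n-1)}(-x)u_j$ on the right. Hence \eqref{eq:rho_u} is a restatement of \eqref{eq:QV_rho}.
\end{proof}

\end{document}
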